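\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{maintheorem}{Theorem}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\half}{{\textstyle\frac12}}

\begin{document}
\title{Asymptotic Learning on Directed Bayesian Social Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bayesian agents each receive one private signal about a binary state,
and then repeatedly guess the state while watching the guesses of their
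neighbors. For non-atomic private beliefs, Mossel, Sly and Tamuz proved
that large networks learn the state when observation is reciprocal,
exactly or up to a bounded distance.

We remove the reciprocity assumption. On directed graphs the only
obstruction to learning is a local structure which we call an echo
chamber. In particular, learning occurs on all large strongly connected
graphs of bounded in-degree. For bounded beliefs the condition is exact:
a sequence of graphs is free of echo chambers if and only if it learns in
bounded time, and continues to do so when boundedly many leaves are
attached. We also extend the known learning theorem for forward-looking
agents.
\end{abstract}

\section{Introduction}
Let $G$ be a directed graph whose vertices are agents, where an edge
from $u$ to $v$ means that $u$ sees what $v$ does. A binary \emph{state
of the world} $S$ is drawn uniformly, and the agents receive
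conditionally i.i.d.\ private signals about it. In every period each
agent announces the state that it finds more likely, given its signal
and the earlier announcements of its neighbors. \emph{Asymptotic
learning} occurs on a sequence of graphs if the probability that all the
agents converge to $S$ tends to one.

Mossel, Sly and Tamuz~\cite[Theorem 3]{MST14} proved that asymptotic
learning occurs on connected undirected graphs when private beliefs are
non-atomic. They extended this to \emph{$L$-locally strongly connected}
graphs, in which every edge $(u,v)$ is answered by a path of length at
most $L$ from $v$ to $u$. They also showed that strong connectivity is
not enough, since a small ``royal family'' observed by everyone can
mislead the entire network. This leaves most directed graphs undecided,
even among those of bounded degree. Is it reciprocity that makes
learning possible, or only the absence of something like a royal family?

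We show that reciprocity is not needed. Say that an agent $x$ is in an
\emph{echo chamber} if each agent whose signal can reach $x$ within a long
time has few neighbors, and is reached by the opinion of $x$ within a
short time. Our main result (Theorem~\ref{thm:main}) is that, in the
absence of echo chambers, every agent learns to any given accuracy within
a time that does not grow with the network. On a strongly connected graph,
a single large ball without echo chambers suffices for asymptotic
learning. This contains the theorem of~\cite{MST14}. It also covers
graphs of bounded in-degree, graphs in which in-degrees equal
out-degrees, and graphs without short directed cycles, where there is no
reciprocity at all (Corollary~\ref{cor:classes}).

For bounded beliefs we prove a converse (Theorem~\ref{thm:converse}):
once boundedly many leaves are attached to it, every echo chamber
prevents learning in bounded time. For classes of graphs closed under
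strongly connected induced subgraphs we obtain a similar
characterization of asymptotic learning itself. The positive argument
also applies to agents who are strategic rather than myopic
(Theorem~\ref{thm:strategic}).

We take from~\cite{MST14} the plan of looking at a nearly worst agent and
improving its guess with almost independent information, and also the way
that non-atomicity is used to exclude indifference. We carry out this
plan by following a single kind of event, namely that an agent repeats
one action throughout an interval of time. By optional stopping, this
event predicts $S$ as well as the agent does at the start of the
interval. Near a worst agent, we show that it passes from each agent to
those whom it observes, which requires no edge in the opposite
direction. If it stays essentially the same over a long distance, then
some agent can combine it with its own early information and do too
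well. So its probability grows by a fixed amount again and again, which
is impossible.

\subsection{Related literature}
\subsubsection{Agreement}
The model is a case of that of Gale and Kariv~\cite{GK03}, who used an
imitation argument to show that neighbors disagree in the limit only if
they are indifferent. Rosenberg, Solan and Vieille~\cite{RSV09} proved
such a result for strategic agents. That non-atomic beliefs lead to
agreement on every strongly connected graph is proved in~\cite{MST14}
for myopic agents and in~\cite{MST15} for strategic ones. Our
Lemma~\ref{lem:edge} is a one-directional, finite time form of these
results.

\subsubsection{Agents on social networks}
The closest results are those of~\cite{MST14}, described above, and
of~\cite{MST15}, where strategic agents are shown to learn on $L$-locally
strongly connected graphs of bounded out-degree. For unbounded private
beliefs, strong connectivity is known to suffice; see~\cite{MST11} and
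Mossel, Mueller-Frank, Sly and Tamuz~\cite{MMST20}, who also treat
symmetric networks. Our results are therefore of most interest for
bounded beliefs.

The royal family goes back to Bala and Goyal~\cite{BG98}, whose agents
are boundedly rational. For agents who average their neighbors' opinions,
Golub and Jackson~\cite{GJ10} characterize learning by the vanishing of
the largest individual influence. Huang, Strack and Tamuz~\cite{HST24}
study rational agents who receive a new signal in every period; there the
question is the speed of learning rather than its occurrence.

\subsubsection{Herd behavior}
When agents act only once, bounded beliefs prevent learning if each agent
observes all of its predecessors~\cite{SS00}, or only the last
one~\cite{ADLO11}. With repeated actions the second of these networks
behaves differently: by Theorem~\ref{thm:reach}, agents far along a
directed line learn the state.

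\section{Formal definitions, results and examples}
\subsection{Main definitions}
The model is that of~\cite{MST14}, with states and actions labeled
$\pm1$.

\begin{definition}
The {\bf state of the world} $S$ is uniform on $\{-1,1\}$, and $\P_a$
denotes probability conditioned on $S=a$. Under $\P_a$ the {\bf private
signals} $W_u$ are i.i.d.\ with law $\mu_a$, where $\mu_1\ne\mu_{-1}$ are
mutually absolutely continuous. Beliefs are {\bf non-atomic} if
$\log\frac{d\mu_1}{d\mu_{-1}}(W_u)$ has a non-atomic distribution, and
{\bf bounded} if this variable is bounded.
\end{definition}

The measures $\mu_{\pm1}$ are fixed throughout, and all constants may
depend on them. Any private randomization of $u$ is regarded as a part of
$W_u$.

Graphs $G=(V,E)$ are simple and directed, finite or countable, and have
finite out-degrees. We write $N(u)=\{v:(u,v)\in E\}$. The length of a
shortest directed path from $u$ to $v$ is $d(u,v)$, and
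$B_r(u)=\{v:d(u,v)\le r\}$ is the \emph{$r$-ball} of $u$.

\begin{definition}
At each time $t=1,2,\ldots$ agent $u$ takes an {\bf action}
$A_u(t)\in\{-1,1\}$ that is measurable in
\[
\cF_u(t)=\sigma\big(W_u,\{A_v(t'):v\in N(u),\ t'<t\}\big).
\]
Let $M_u(t)=\E[S\mid\cF_u(t)]$. The agents are {\bf myopic} if $A_u(t)$
is the sign of $M_u(t)$, with ties broken arbitrarily. They are {\bf
strategic} with discount factor $\lambda\in(0,1)$ if they play a Nash
equilibrium of the game in which $u$'s payoff is
$\sum_t\lambda^t\,\P[A_u(t)=S]$.
\end{definition}

Agents are myopic unless we say otherwise.

\begin{definition}
Let $G_n=(V_n,E_n)$ be a sequence of graphs. {\bf Asymptotic learning}
occurs if
\[
\lim_{n\to\infty}\P\Big[\lim_{t\to\infty}A_u(t)=S\text{ for all }u\in V_n\Big]=1 .
\]
{\bf Uniform learning} occurs if
\[
\lim_{T\to\infty}\ \liminf_{n\to\infty}\ \inf_{u\in V_n}
\P[A_u(t)=S\text{ for all }t\ge T]=1 .
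\]
\end{definition}

On strongly connected graphs uniform learning implies asymptotic learning
(Lemma~\ref{lem:agree}). A single infinite graph can be treated as a
constant sequence, in which case both notions give learning with
probability one.

\begin{definition}
An agent $x$ is in an {\bf $(r,R)$-echo chamber} if every $v\in B_R(x)$
has out-degree at most $r$ and satisfies $d(v,x)\le r$.

A sequence of sets $U_n\subseteq V_n$ is {\bf chamber-free} if for every
$r$ there is an $R$ such that, for all large $n$, no agent of $U_n$ is
in an $(r,R)$-echo chamber of $G_n$. The sequence $\{G_n\}$ is
chamber-free if $\{V_n\}$ is.
\end{definition}

One should think of $R$ as much larger than $r$. The next definition is
used to state the converse.

\begin{definition}
An {\bf $r$-monarchy} is a finite strongly connected graph with
out-degrees at most $r$ and with an agent $x$, the {\bf monarch}, such
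that $d(v,x)\le r$ for all $v$.

To attach a {\bf leaf} to an agent $u$ is to add a new agent $w$ and the
edges $(u,w)$ and $(w,u)$. A {\bf bounded extension} of $\{G_n\}$ is a
sequence obtained by attaching at most $N$ leaves in total to the agents
of each $G_n$, where $N$ does not depend on $n$.
\end{definition}

\subsection{Main results}
Our main theorem states that echo chambers are the only obstruction to
learning.

\begin{maintheorem}\label{thm:main}
Let beliefs be non-atomic.
\begin{enumerate}
\item[(a)] Uniform learning occurs on every chamber-free sequence of
graphs.
\item[(b)] If the graphs $G_n$ are strongly connected, and some sequence
of balls $B_{\rho_n}(u_n)\subseteq V_n$ with $\rho_n\to\infty$ is
chamber-free, then asymptotic learning occurs.
\end{enumerate}
\end{maintheorem}

\begin{corollary}\label{cor:classes}
Let beliefs be non-atomic, and let the graphs $G_n$ be strongly connected
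with $|V_n|\to\infty$. Uniform and asymptotic learning occur under each
of the following conditions.
\begin{enumerate}
\item[(a)] The graphs are $L$-locally strongly connected, for a fixed $L$.
\item[(b)] For a fixed function $f$, every agent of out-degree $j$ has
in-degree at most $f(j)$.
\item[(c)] The length of the shortest directed cycle of $G_n$ tends to
infinity.
\end{enumerate}
\end{corollary}

Asymptotic learning in case (a) is the result of~\cite{MST14}. Case (b)
includes undirected graphs and all graphs of bounded in-degree. By
applying (a) or (b) to the worst graph of each size, one gets a bound
$q(n)\to1$ on the probability of learning that is valid for all graphs
with $n$ agents in the class.

Our second theorem shows that, for bounded beliefs and up to bounded
extensions, the condition cannot be weakened.

\begin{maintheorem}\label{thm:converse}
Let beliefs be non-atomic and bounded.
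\begin{enumerate}
\item[(a)] A sequence of graphs is chamber-free if and only if uniform
learning occurs on all of its bounded extensions.
\item[(b)] Let $\cC$ be a class of finite strongly connected graphs that
is closed under taking strongly connected induced subgraphs. Asymptotic
learning occurs on all bounded extensions of all sequences in $\cC$ with
$|V_n|\to\infty$ if and only if, for every $r$, the $r$-monarchies in
$\cC$ have bounded size.
\end{enumerate}
\end{maintheorem}

The learning theorem of~\cite{MST15} for strategic agents assumes both
bounded out-degrees and $L$-local strong connectivity. Each part of the
next theorem contains it, and keeps only one of these two assumptions.

\begin{maintheorem}\label{thm:strategic}
Let beliefs be non-atomic, let the agents be strategic with a fixed
discount factor, and let the graphs $G_n$ be strongly connected. Uniform
and asymptotic learning occur, for every choice of equilibria, under each
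of the following conditions.
\begin{enumerate}
\item[(a)] The sequence is chamber-free and its out-degrees are uniformly
bounded.
\item[(b)] The graphs are $L$-locally strongly connected for a fixed $L$,
and their diameters tend to infinity.
\end{enumerate}
\end{maintheorem}

For instance, strategic agents learn almost surely on every infinite,
connected, locally finite undirected graph. Undirected counterexamples,
such as the ``mad king'' of~\cite{MST15}, must have bounded diameter.

\subsection{Note on royal families and in-degrees}
In the royal family graph of~\cite{MST14}, a clique of five royals is
observed by every member of a long undirected chain, and one royal
observes one member of the chain, say the first. This is a monarchy.

\begin{example}
Replace the edge from that royal to the chain by a directed path of new
agents, whose length tends to infinity arbitrarily slowly. Almost all the
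agents may still observe the royal family. But every cycle through a new
agent is long, and every $3$-ball contains a new agent. So the sequence
is chamber-free, and uniform learning occurs.
\end{example}

\begin{example}\label{ex:delay}
Keep that edge, and instead attach an undirected path of growing length to
the last member of the chain. The royals remain in an echo chamber, but
asymptotic learning occurs by Theorem~\ref{thm:main}(b), applied to balls
in the middle of the new path.
\end{example}

\begin{example}\label{ex:degree}
Fix $r\ge2$. Place $n$ agents on a directed cycle, and also on a rooted
tree of depth at most $r$ and branching at most $\lceil n^{1/r}\rceil$, in
which each agent observes its parent. This is an $r$-monarchy. By
Proposition~\ref{prop:monarchy}, for bounded non-atomic beliefs
asymptotic learning can thus fail with in-degrees $O(n^{1/r})$.
\end{example}

Example~\ref{ex:delay} explains why Theorem~\ref{thm:converse}(a)
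concerns uniform learning: an echo chamber may be corrected from far
away, after a long time. We do not characterize asymptotic learning for
an individual sequence that has echo chambers. In particular, we do not
know whether in-degrees $n^{o(1)}$ suffice for it on strongly connected
graphs. Like those of~\cite{MST14,MST15}, our theorems give no explicit
rate.

\section{Proofs}
Beliefs are non-atomic from now on. Subsections~\ref{sec:notation}
to~\ref{sec:spread} treat myopic and strategic agents together, with
$\lambda=0$ standing for the myopic case, and lead to a general criterion
for learning (Proposition~\ref{prop:spread}). We prove
Theorem~\ref{thm:main} in subsection~\ref{sec:learning},
Theorem~\ref{thm:converse} in subsection~\ref{sec:converse} and
Theorem~\ref{thm:strategic} in subsection~\ref{sec:strategic}.

\subsection{Additional general notation}\label{sec:notation}
The only consequence of rationality needed for the criterion is that,
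almost surely,
\begin{equation}\label{eq:rational}
\E\Big[(1-\lambda)\sum_{j\ge0}\lambda^jSA_u(t+j)\ \Big|\ \cF_u(t)\Big]\ge|M_u(t)| .
\end{equation}
For $\lambda=0$ this is the definition of a myopic agent. For
$\lambda>0$, if it failed on an event of positive probability, then on
that event $u$ would gain by playing the sign of $M_u(t)$ from time $t$
on.

Let
\[
g_u(t)=\E|M_u(t)|,\qquad Z_u(t)=\log\frac{1+M_u(t)}{1-M_u(t)} .
\]
Thus $Z_u(t)$ is the log-likelihood ratio of $\cF_u(t)$, and $g_u(t)$ is
the maximum of $\E[SY]$ over $\cF_u(t)$-measurable $Y$ with $|Y|\le1$. In
particular $g_u(t)$ increases to a limit $g_u\le1$. Its initial value
$\theta=g_u(1)>0$ is the total variation distance between $\mu_1$ and
$\mu_{-1}$. By induction on $t$, everything in $\cF_u(t)$ is a function
of the signals in $B_{t-1}(u)$. Non-atomicity gives
\[
\omega(\eta):=\sup_{a,c}\P_a\big[|Z_u(1)-c|\le\eta\big]\to0\qquad\text{as }\eta\to0 .
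\]

A \emph{guess} is a random variable with values in $\{-1,1\}$. Let $Y$
and $Y'$ be guesses measurable in a $\sigma$-algebra $\cG$ with
log-likelihood ratio $Z$, and let $M=\E[S\mid\cG]=\tanh(Z/2)$. Since
$Y+Y'$ vanishes when $Y\ne Y'$, for every $\eta>0$ we have
\begin{equation}\label{eq:two}
\E|M|\ge\half\E[SY]+\half\E[SY']+\tanh(\eta/2)\,\P[Y\ne Y',\,|Z|>\eta].
\end{equation}

We will also need the imitation principle (cf.~\cite{GK03,RSV09}): if
$v\in N(u)$ and $b\ge1$ then
\begin{equation}\label{eq:imitate}
g_u(t+b)\ge g_v(t)-\lambda^b .
\end{equation}
Indeed, $Y=(1-\lambda)\sum_{j<b}\lambda^jA_v(t+j)$ is measurable in
$\cF_u(t+b)$, and $\E[SY]\ge g_v(t)-\lambda^b$ by~\eqref{eq:rational}.

\subsection{Persistent actions}
\begin{definition}
For $s\le t$, let $C^a_u[s,t]$ be the event that $u$ takes the action $a$
at all the times $s,\ldots,t$, and let
\[
h^a_u[s,t]=\P_a\big[C^a_u[s,t]\big]-\P_{-a}\big[C^a_u[s,t]\big].
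\]
\end{definition}
If $Y$ is the guess that equals $a$ exactly on $C^a_u[s,t]$, then
$h^a_u[s,t]=\E[SY]$. In particular $h_u^a[t,t]=\E[SA_u(t)]$. We first
show that this guess is good however long the interval is.

\begin{lemma}\label{lem:window}
For $s\le t$ and $b\ge1$,
\[
(1-\lambda)\,h^a_u[s,t]\ge g_u(s)-\lambda g_u(t+b)-\lambda^b .
\]
Consequently,
\begin{equation}\label{eq:forever}
\P[A_u(t)=S\text{ for all }t\ge s]\ge1-\frac{1-g_u(s)}{1-\lambda}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\tau$ be the first time in $[s,t]$ at which $u$ plays $-a$, and let
$\tau=t$ if there is none. This is a stopping time for $u$, and
$A_u(\tau)=a$ exactly on $C_u^a[s,t]$. Apply~\eqref{eq:rational} at time
$t'$ on each event $\{\tau=t'\}$. Since $|M_u|$ is a submartingale,
\[
(1-\lambda)\,h^a_u[s,t]+(1-\lambda)\sum_{j\ge1}\lambda^j\,\E[SA_u(\tau+j)]
\ge\E|M_u(\tau)|\ge g_u(s).
\]
For $j\le b$ the guess $A_u(\tau+j)$ is measurable in $\cF_u(t+b)$, so
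these terms contribute at most $\lambda g_u(t+b)$. The others contribute
at most $\lambda^b$. This proves the first claim. Letting $b\to\infty$
gives $\P_a[C_u^a[s,t]]\ge(g_u(s)-\lambda)/(1-\lambda)$, and letting
$t\to\infty$ gives~\eqref{eq:forever}.
\end{proof}

The next lemma is a quantitative version of the argument by which
indifference is excluded in~\cite{MST14}. Its bound does not depend on
$t$.

\begin{lemma}\label{lem:anti}
For $s\le t$, $a,a'\in\{-1,1\}$, $c\in\mathbb R$ and $\eta>0$,
\[
\P_{a'}\big[C^a_u[s,t],\ |Z_u(t)-c|\le\eta\big]\le2^s\omega(\eta).
\]
\end{lemma}
\begin{proof}
Fix $\bar a\in\{-1,1\}^{t-1}$. Let $H^{\bar a}$ be the history that $u$
would observe before time $t$ if it were forced to play $\bar a$, while
the others kept their strategies (extended arbitrarily to histories of
probability zero). It is a function of the signals of the other agents.
By induction on time, the event that $u$ plays $\bar a$ and observes a
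given history $\bar h$ is the intersection of $\{H^{\bar a}=\bar h\}$
with an event that depends only on $W_u$. On it, Bayes' rule gives
\begin{equation}\label{eq:decomp}
Z_u(t)=Z_u(1)+\log\frac{\P_1[H^{\bar a}=\bar h]}{\P_{-1}[H^{\bar a}=\bar h]} .
\end{equation}
So when $u$ plays $\bar a$, the difference $Z_u(t)-Z_u(1)$ is a function
of the other agents' signals. Conditioning on these signals, the
probability that $u$ plays $\bar a$ and $|Z_u(t)-c|\le\eta$ is at most
$\omega(\eta)$. At most $2^s$ sequences $\bar a$ are consistent with
$C^a_u[s,t]$.
\end{proof}

Taking $s=t$ shows that ties have probability zero, so tie-breaking rules
are immaterial. We now show that persistence passes from an agent to
those it observes, unless the observer has a noticeably better guess.

\begin{lemma}\label{lem:edge}
Let $v\in N(u)$, $s\le t$, $s'\le t'<t$ and $\eta>0$. Then
\[
\P\big[C^a_u[s,t]\setminus C^a_v[s',t']\big]\le2^s\omega(\eta)
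+\frac{g_u(t)-\half h^a_u[t,t]-\half h^a_v[s',t']}{\tanh(\eta/2)} .
\]
\end{lemma}
\begin{proof}
Let $Y=A_u(t)$, and let $Y'$ be the guess that equals $a$ exactly on
$C^a_v[s',t']$. Both are measurable in $\cF_u(t)$, and they differ on the
event in question. Bound the part of this event where $|Z_u(t)|\le\eta$
by Lemma~\ref{lem:anti}, and the rest by~\eqref{eq:two}.
\end{proof}

This gives a short proof of the agreement theorem of~\cite{MST14,MST15},
in the form that we need.

\begin{lemma}\label{lem:agree}
On a strongly connected graph, almost surely, if the actions of one agent
converge to $a$ then so do those of all the others.
\end{lemma}
\begin{proof}
By~\eqref{eq:imitate} all the limits $g_u$ have a common value $g$. By
Lemma~\ref{lem:window}, $h_w^a[p,q]\ge g-(g-g_w(p))/(1-\lambda)$ for all
$w$ and $p\le q$. In Lemma~\ref{lem:edge} let $t'=t-1\to\infty$, then
$s'\to\infty$, and then $\eta\to0$. We find that, almost surely, if $u$
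plays $a$ from time $s$ on then the actions of $v$ converge to $a$. There
are countably many edges and values of $s$, and the graph is strongly
connected.
\end{proof}

\subsection{Almost independent guesses}
Two independent guesses of equal accuracy need not yield a better one.
They do if the confidence behind one of them is not concentrated at a
single value, and Lemma~\ref{lem:anti} guarantees this on persistent
histories.

\begin{lemma}\label{lem:gain}
Let $\eps,\eta>0$ and $s\le r$, with $2^s\omega(\eta)\le\theta/4$, and
put
\[
\kappa=\frac{\eps\theta}{16}\tanh(\eta/2).
\]
Let $v_1,\ldots,v_m$ have pairwise disjoint $r$-balls, and suppose that
$h^a_{v_j}[s,r]\ge\theta/2$ for all $j$ and $a$. Let $Y$ be a guess with
$\E[SY]\le1-\eps$. Then there is a $v\in\{v_1,\ldots,v_m\}$ such that,
for every $t\ge r$ and every guess $Y'$ measurable in $\cF_v(t)$,
\[
g_v(t)\ge\half\E[SA_v(r)]+\half\E[SY]+\kappa-m^{-1/2}-2\,\P[Y\ne Y'] .
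\]
\end{lemma}
\begin{proof}
We choose $v$ by the concentration of dependence principle
of~\cite{MMST20}. Let
\[
D_j=\E[Y\mid\cF_{v_j}(r),S]-\E[Y\mid S].
\]
The $\sigma$-algebras $\cF_{v_j}(r)$ are independent given $S$, so the
$D_j$ are orthogonal. Since $\E[YD_j]=\E[D_j^2]$, Bessel's inequality
gives $\sum_j\E[D_j^2]\le1$. Take $v=v_j$ with $\E|D_j|\le m^{-1/2}$.

Let $\tilde Y$ have the same joint law with $S$ as $Y$ does, and be
independent of all signals given $S$. Let
$\cG=\sigma(\cF_v(r),\tilde Y)$, with log-likelihood ratio $Z$. Since
$\P[\tilde Y\ne S]\ge\eps/2$, there is an $a$ with
$\P_a[\tilde Y=-a]\ge\eps/2$. On $\{\tilde Y=-a\}$ we have $Z=Z_v(r)+c$
for a constant $c$, possibly infinite. Hence by Lemma~\ref{lem:anti}
\begin{align*}
\P[A_v(r)\ne\tilde Y,\,|Z|>\eta]
&\ge\half\,\P_a[\tilde Y=-a]\ \P_a\big[C_v^a[s,r],\,|Z_v(r)+c|>\eta\big]\\
&\ge\frac12\cdot\frac\eps2\cdot\Big(\frac\theta2-\frac\theta4\Big)=\frac{\eps\theta}{16}.
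\end{align*}
Write the best $\cG$-measurable guess as $f_0+f_1\tilde Y$, where
$f_0+f_1$ and $f_0-f_1$ are guesses measurable in $\cF_v(r)$. In
particular $|f_1|\le1$. By~\eqref{eq:two},
\[
\E[S(f_0+f_1\tilde Y)]\ge\half\E[SA_v(r)]+\half\E[SY]+\kappa .
\]
Replacing $\tilde Y$ by $Y$ changes the left side by $\E[Sf_1D_j]$, which
is at most $m^{-1/2}$ in absolute value. Replacing $Y$ by $Y'$ changes it
by at most $2\,\P[Y\ne Y']$. Finally, $f_0+f_1Y'$ is a guess measurable in
$\cF_v(t)$.
\end{proof}

\subsection{Spread out families}\label{sec:spread}
In the following definition the agents may belong to different graphs and
different equilibria, all with the same $\mu_{\pm1}$ and $\lambda$.

\begin{definition}
A decreasing sequence $\cU_1\supseteq\cU_2\supseteq\cdots$ of families of
agents is {\bf spread out} if for all $r$ and $m$ there is an $\ell\ge1$
with the following property. For every $k$, each $u\in\cU_{k+\ell}$ has
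directed paths of length at most $\ell$, lying in $\cU_k$, to $m$ agents
whose $r$-balls are pairwise disjoint.
\end{definition}

\begin{proposition}\label{prop:spread}
If $\{\cU_k\}$ is spread out, then for every $\eps>0$ there is a $k$ such
that $g_u(k)\ge1-\eps$ for all $u\in\cU_k$.
\end{proposition}
\begin{proof}
We may assume that no $\cU_k$ is empty. The numbers
$\gamma(k)=\inf_{u\in\cU_k}g_u(k)$ increase to a limit $\gamma\ge\theta$.
Suppose for a contradiction that $\gamma<1$, and set
\[
\eps=\frac{1-\gamma}2,\qquad\delta(k)=\gamma-\gamma(k)+\frac1k,\qquad
e(k)=\frac{3\delta(k)}{1-\lambda}.
\]
Both $\delta(k)$ and $e(k)$ decrease to zero.

\medskip\noindent\emph{Step 1: the constants.} We choose them in the
following order.
\begin{enumerate}
\item Choose $s$ with $e(s)\le\theta/2$, and $\eta$ with
$2^s\omega(\eta)\le\theta/4$. Let $\kappa\le\eps$ be as in
Lemma~\ref{lem:gain}.
\item Choose $r\ge s$ with $e(r)\le\kappa/10$, and $m$ with
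$m^{-1/2}\le\kappa/10$. Let $\ell$ be given by the hypothesis for these
$r$ and $m$. Fix an integer $J>4/\kappa$, and let $I=J\ell$.
\item Let $s_0=r$. Given $s_i$ with $i<I$, choose $\eta_i>0$ and then
$s_{i+1}>s_i$ so that
\begin{equation}\label{eq:choice}
2^{s_i}\omega(\eta_i)+\frac{2e(s_{i+1})}{\tanh(\eta_i/2)}\le\frac{\kappa}{20\ell}.
\end{equation}
\item Choose $b\ge1$ with $I\lambda^b\le\delta(s_I)/2$. Let
$t_i=s_I+(I-i)b$ for $0\le i\le I$, and let $K=t_0+b$. Note that
$K-I\ge s_I$.
\item Choose $u_0\in\cU_K$ with $g_{u_0}(K)\le\gamma+\delta(s_I)/2$.
\end{enumerate}
We work from now on in the process to which $u_0$ belongs. For
$0\le i\le I$ let
\[
X_i=\{v\in\cU_{s_I}:d(u_0,v)\le i\},\qquad C_{v,i}=C_v^1[s_i,t_i].
\]
The intervals $[s_i,t_i]$ shrink as $i$ grows, so
$C_{v,i}\subseteq C_{v,i+1}$.

\medskip\noindent\emph{Step 2: all guesses near $u_0$ are about equally
good.} Let $v\in X_i$. Applying~\eqref{eq:imitate} along a shortest path
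from $u_0$ to $v$, and using $t_i+b+ib=K$, we get
\begin{equation}\label{eq:upper}
g_v(t_i+b)\le g_{u_0}(K)+I\lambda^b\le\gamma+\delta(s_I).
\end{equation}
If $k\le s_I$ then $v\in\cU_k$, and so $g_v(k)\ge\gamma-\delta(k)$. Also
$\lambda^b\le\delta(s_I)\le\delta(k)$. Hence Lemma~\ref{lem:window} gives
\begin{equation}\label{eq:lower}
h^a_v[p,q]\ge\gamma-e(k)\qquad\text{whenever }k\le s_I\text{ and }k\le p\le q\le t_i .
\end{equation}

\medskip\noindent\emph{Step 3: persistence travels along edges.} Let
$i<I$, $v\in X_i$ and $w\in N(v)\cap X_{i+1}$. Apply Lemma~\ref{lem:edge}
to the intervals $[s_i,t_i]$ and $[s_{i+1},t_{i+1}]$, with $\eta_i$ in
place of $\eta$. By~\eqref{eq:upper}, and by~\eqref{eq:lower} with
$k=s_{i+1}$, the numerator there is at most
$\delta(s_I)+e(s_{i+1})\le2e(s_{i+1})$. So by~\eqref{eq:choice}
\begin{equation}\label{eq:travel}
\P[C_{v,i}\setminus C_{w,i+1}]\le\frac\kappa{20\ell}.
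\end{equation}

\medskip\noindent\emph{Step 4: its probability must grow.} We construct
agents $u_j\in\cU_{K-j\ell}\cap X_{j\ell}$, for $j\le J$, such that
\begin{equation}\label{eq:grow}
\P[C_{u_{j+1},(j+1)\ell}]\ge\P[C_{u_j,j\ell}]+\kappa/4 .
\end{equation}
Since $J>4/\kappa$, this will be the desired contradiction.

Given $u_j$ with $j<J$, put $i=j\ell$ and $C=C_{u_j,i}$. Let $Y$ be the
guess that equals $1$ exactly on $C$. By~\eqref{eq:lower}
and~\eqref{eq:upper},
\[
\gamma-\kappa/10\le\E[SY]\le g_{u_j}(t_i)\le\gamma+\kappa/10\le1-\eps .
\]
By hypothesis there are paths of length at most $\ell$, lying in
$\cU_{K-i-\ell}\subseteq\cU_{s_I}$, from $u_j$ to agents $v_1,\ldots,v_m$
with pairwise disjoint $r$-balls. These agents belong to $X_{i+\ell}$.
By~\eqref{eq:lower}, each of them satisfies
$h_v^a[s,r]\ge\gamma-e(s)\ge\theta/2$ and
$\E[SA_v(r)]\ge\gamma-\kappa/10$.

Let $u_{j+1}=v$ be the agent given by Lemma~\ref{lem:gain}. Put
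$C'=C_{v,i+\ell}$, and let $Y'$ be the guess that equals $1$ exactly on
$C'$. By~\eqref{eq:upper} and that lemma,
\[
\gamma+\frac\kappa{10}\ge g_v(t_{i+\ell})
\ge\gamma-\frac\kappa{10}+\kappa-\frac\kappa{10}-2\,\P[C\triangle C'],
\]
so that $\P[C\triangle C']\ge7\kappa/20$. On the other hand, summing
\eqref{eq:travel} along the path from $u_j$ to $v$, and using that the
events $C_{v,i'}$ increase with $i'$, gives
$\P[C\setminus C']\le\kappa/20$. Therefore
\[
\P[C']-\P[C]=\P[C\triangle C']-2\,\P[C\setminus C']\ge\kappa/4,
\]
which is~\eqref{eq:grow}.
\end{proof}

\subsection{Asymptotic learning}\label{sec:learning}
It remains to relate the criterion to echo chambers. This step is purely
combinatorial.

\begin{lemma}\label{lem:free}
Let $U_n\subseteq V_n$ be chamber-free, and fix $\Delta$. Let $\cU_k$
consist of the agents $u$ of the graphs $G_n$, $n\ge k$, such that
$B_k(u)\subseteq U_n$ and all out-degrees in $B_k(u)$ are at most
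$\Delta$. Then $\{\cU_k\}$ is spread out.
\end{lemma}
\begin{proof}
If $u\in\cU_{k+\ell}$ then $B_\ell(u)\subseteq\cU_k$. So it suffices to
find, for given $r$ and $m$, an $\ell$ such that for each $u\in\cU_\ell$
the ball $B_\ell(u)$ contains $m$ agents with pairwise disjoint
$r$-balls. Suppose that for every $\ell>r$ some $u_\ell\in\cU_\ell$
violates this.

Take a maximal set of agents in $B_{\ell-r}(u_\ell)$ with pairwise
disjoint $r$-balls, and let $F_\ell$ consist of $u_\ell$ and the members
of these balls. Then $|F_\ell|\le p:=m(\Delta+1)^r$. By maximality, every
agent of $B_{\ell-r}(u_\ell)$ has a path of length at most $r$ to
$F_\ell$. List $F_\ell$ as $x_1^\ell,\ldots,x_p^\ell$, with repetitions
allowed and with $x_1^\ell=u_\ell$.

Pass to a subsequence along which each $d(x_i^\ell,x_j^\ell)$ is either
bounded or tends to infinity. Write $i\preceq j$ in the first case, and
let $c$ be a common bound for all such pairs. The relation $\preceq$ is
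reflexive and transitive on a finite set. So there is an $i$ with
$1\preceq i$ such that $i\preceq j$ implies $j\preceq i$.

Fix $R$, and let $\ell$ be large. Then
$B_R(x_i^\ell)\subseteq B_{c+R}(u_\ell)\subseteq B_{\ell-r}(u_\ell)$, so
each $v\in B_R(x_i^\ell)$ has $d(v,x_j^\ell)\le r$ for some $j$. Since
$d(x_i^\ell,x_j^\ell)\le R+r$ and $\ell$ is large, $i\preceq j$. Hence
$j\preceq i$, and $d(v,x_i^\ell)\le r+c$. Thus $x_i^\ell$ is in an
$(r',R)$-echo chamber, where $r'=\max\{\Delta,r+c\}$ does not depend on
$R$. It belongs to some $U_n$ with $n\ge\ell$, which contradicts the
assumption that $\{U_n\}$ is chamber-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\eps>0$. The first actions of myopic agents are conditionally
i.i.d., and their law depends on $S$. As observed in~\cite{MST14}, there
is therefore a $\Delta$ such that $g_v(2)\ge1-\eps$ whenever $v$ has
out-degree greater than $\Delta$. By~\eqref{eq:imitate},
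\begin{equation}\label{eq:degree}
g_u(k+2)\ge1-\eps\quad\text{if some agent of $B_k(u)$ has out-degree greater than $\Delta$.}
\end{equation}
Let $\{U_n\}$ be chamber-free. By Lemma~\ref{lem:free},
Proposition~\ref{prop:spread} and~\eqref{eq:degree}, there is a $k$ such
that $g_u(k+2)\ge1-\eps$ whenever $n\ge k$ and $B_k(u)\subseteq U_n$.
By~\eqref{eq:forever}, such an agent takes the action $S$ at all times
$t\ge k+2$ with probability at least $1-\eps$.

Taking $U_n=V_n$ proves (a). Taking $U_n=B_{\rho_n}(u_n)$ and $u=u_n$,
and applying Lemma~\ref{lem:agree}, proves (b).
\end{proof}

\begin{lemma}\label{lem:monarchy}
Let $x$ be in an $(r,R)$-echo chamber of $G$, with $R>r$. Then $G$ has an
induced subgraph $H$ that is an $r$-monarchy with monarch $x$, and whose
vertex set contains $B_{R-r}(x)$ and is contained in $B_R(x)$. If $G$ is
strongly connected then $H$ has at least $\min\{R-r,|V|\}$ agents.
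\end{lemma}
\begin{proof}
Take $B_{R-r}(x)$, together with a shortest path from each of its agents
to $x$. These paths have length at most $r$, and so lie in $B_R(x)$. For
the last claim, the balls of a strongly connected graph grow strictly
until they exhaust it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
We check that $\{G_n\}$ is chamber-free. Let $x$ be in an $(r,R)$-echo
chamber of $G_n$.

In case (a), every $v\in B_R(x)$ has $d(x,v)\le L\,d(v,x)\le Lr$. If
$R>Lr$ it follows that $V_n=B_{Lr}(x)$, and so $|V_n|\le(r+1)^{Lr}$.

In case (b), the graph $H$ of Lemma~\ref{lem:monarchy} has in-degrees at
most $D=\max_{j\le r}f(j)$, and so it has at most $(D+1)^r$ agents. If
$R>r+(D+1)^r$ it follows that $|V_n|\le(D+1)^r$.

In case (c), if $R\ge1$ and $|V_n|>1$ then $x$ lies on a directed cycle of
length at most $r+1$.

Each of these conclusions holds for only finitely many $n$.
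\end{proof}

\subsection{Non-learning in echo chambers}\label{sec:converse}
In this subsection the agents are myopic, and $|Z_u(1)|\le z$ almost
surely. We show that the mechanism of the royal family
examples~\cite{BG98,MST14,MST15} operates in every monarchy, once the
monarch is sufficiently well informed.

\begin{proposition}\label{prop:monarchy}
For every $r$ there are $N$ and $c>0$ with the following property. Let
$H$ be an $r$-monarchy, and attach $N$ leaves to its monarch $x$. Then
with probability at least $c$ we have $S=-1$, and yet $A_v(t)=1$ for
every agent $v$ and every $t\ge d(v,x)+2$.
\end{proposition}
\begin{proof}
Call the action $A_v(t)$ \emph{early} if $t\le d(v,x)+1$, and \emph{late}
otherwise. An agent taking an early action has observed only early
actions, and the only early action of $x$ is its first. So the early
actions of the agents of $H$ are the same as they would be without the
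leaves. Those of a leaf depend only on its own signal and on $A_x(1)$.

For $v\ne x$, let $\xi_v$ be the list of the early actions of $v$ and of
its neighbors. For $v$ in $H$, the law of $(S,\xi_v)$ is determined by
the $(r+2)$-ball of $v$ in $H$, labeled by the distances to $x$. There
are finitely many such labeled balls, and all leaves give one further
law. So there is a $c_0>0$, depending on $r$ but not on $H$ or $N$, such
that each value of $\xi_v$ of positive probability has $\P_1$-probability
at least $c_0$.

Let $\beta=1-g_x(2)$. By the law of large numbers we can choose $N$,
independently of $H$, so that $c_0-\beta>e^{2z}\beta$; in particular
$\beta<1/2$. Let $F_t=C_x^1[2,t]$ and $F=\bigcap_tF_t$. By
Lemma~\ref{lem:window} and~\eqref{eq:imitate},
\begin{equation}\label{eq:late}
\P_1[F]\ge1-\beta,\qquad\P_{-1}[A_w(t)=1]\le\beta\ \text{ for every late action }A_w(t).
\end{equation}

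We claim that, almost surely on $F_t$, all late actions up to time $t$
equal $1$. This is clear for $t=2$. Assume it for $t-1$, and let $A_v(t)$
be late, with $v\ne x$. Let $Q$ be the list of the actions of $v$ and of
its neighbors before time $t$. On $F_{t-1}$ we have $Q=q(\xi_v)$, where
$q(\xi)$ is the list whose early entries are taken from $\xi$ and whose
late entries are all $1$.

Fix a value $\xi$ of positive probability, and write $q=q(\xi)$. Agent $v$
has a neighbor $w$ that is closer to $x$, and $A_w(t-1)$ is a late entry
of $Q$. So by~\eqref{eq:late},
\[
\P_{-1}[Q=q]\le\beta,\qquad\P_1[Q=q]\ge\P_1[\xi_v=\xi,\,F]\ge c_0-\beta .
\]
By~\eqref{eq:decomp} there is a constant $y$ such that $Z_v(t)=Z_v(1)+y$
on the event $\{Q=q\}\in\cF_v(t)$. Hence
$\P_1[Q=q]\le e^{z+y}\,\P_{-1}[Q=q]$, and the choice of $N$ forces $y>z$.
Thus $Z_v(t)>0$ on $\{Q=q\}$, which proves the claim.

Let $U$ consist of the leaves and of the $(r+1)$-ball of $x$ in $H$, so
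that $|U|\le N+(r+1)^{r+1}$. By the claim, on $F_{t-1}$ the action
$A_x(t)$ is a function of $W_x$ and of the early actions of the neighbors
of $x$. These are functions of the signals in $U$. By induction each
$F_t$, and hence $F$, is determined by the signals in $U$, up to a null
set. Therefore
\[
\P_{-1}[F]\ge e^{-z|U|}\,\P_1[F]\ge\half e^{-z|U|}.
\]
The proposition follows, with $c=\frac14\exp\big(-z(N+(r+1)^{r+1})\big)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Attaching leaves preserves the distances between the original agents, and
does not lower their out-degrees. So an original agent that is in an
$(r,R)$-echo chamber of the extension was in one before. If a leaf is in
an $(r,R)$-echo chamber, then its neighbor was in an $(r,R-1)$-echo
chamber. Hence bounded extensions of chamber-free sequences are
chamber-free.

(a) If $\{G_n\}$ is chamber-free then Theorem~\ref{thm:main} applies to
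its bounded extensions. If it is not, there are an $r$ and indices
$n_1<n_2<\cdots$ such that $G_{n_j}$ has an agent $x_j$ in an
$(r,r+j)$-echo chamber. Let $H_j$ be given by Lemma~\ref{lem:monarchy},
and let $N$ and $c$ be given by Proposition~\ref{prop:monarchy}. Attach
$N$ leaves to $x_j$ in both $G_{n_j}$ and $H_j$. The $j$-balls of $x_j$ in
the two resulting graphs coincide, so for $T\le j$ the law of
$(S,A_{x_j}(T))$ is the same in both. Hence $\P[A_{x_j}(T)\ne S]\ge c$
whenever $2\le T\le j$, and uniform learning fails on this extension.

(b) Suppose that for every $r$ the $r$-monarchies in $\cC$ have bounded
size. By Lemma~\ref{lem:monarchy}, every sequence in $\cC$ with
$|V_n|\to\infty$ is chamber-free. Its bounded extensions are chamber-free
and strongly connected, so Theorem~\ref{thm:main}(b) applies. Conversely,
if $\cC$ contains arbitrarily large $r$-monarchies, then
Proposition~\ref{prop:monarchy} gives a bounded extension of a sequence
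of them on which asymptotic learning fails.
\end{proof}

\subsection{Extension to strategic agents}\label{sec:strategic}
\begin{proof}[Proof of Theorem~\ref{thm:strategic}]
By Proposition~\ref{prop:spread}, inequality~\eqref{eq:forever} and
Lemma~\ref{lem:agree}, it suffices to find a spread out sequence
$\{\cU_k\}$ such that each $\cU_k$ contains $V_n$ for all large $n$. In
case (a) this is given by Lemma~\ref{lem:free}, with $U_n=V_n$ and with
$\Delta$ a bound on the out-degrees.

In case (b), let $\cU_k$ consist of all the agents of those $G_n$ whose
diameter is at least $(L+1)k$. Since $d(v,w)\le L\,d(u,v)+d(u,w)$ for all
$u,v,w$, every $u\in\cU_k$ is the start of a shortest path of length $k$.
If $B_r(v)$ meets $B_r(w)$ then $d(v,w)\le(L+1)r$. So agents spaced
$(L+1)r+1$ apart on a shortest path have pairwise disjoint $r$-balls, and
we may take $\ell=m((L+1)r+1)$.
\end{proof}

\subsection{Extension to graphs that are not strongly connected}
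An agent that has directed paths to only boundedly many others has an
error probability bounded away from zero. When in-degrees are bounded
nothing else can prevent it from learning, even if some of the agents
that it relies on observe nobody.

\begin{theorem}\label{thm:reach}
Let beliefs be non-atomic and the agents myopic. For all $D$ and $\eps>0$
there is a $T$ such that, in any graph with in-degrees at most $D$, every
agent $u$ that has directed paths to at least $T$ agents satisfies
\[
\P[A_u(t)=S\text{ for all }t\ge T]\ge1-\eps .
\]
\end{theorem}
\begin{proof}
Choose $\Delta$ as in~\eqref{eq:degree}. Let $\cU_k$ consist of the agents
$u$, in all graphs with in-degrees at most $D$, such that the out-degrees
in $B_k(u)$ are at most $\Delta$ and a simple directed path of length $k$
starts at $u$.

Given $r$ and $m$, let $p=(\Delta+1)^r(D+1)^r$ and $\ell=mp+r$. If
$u\in\cU_{k+\ell}$ then the first $mp$ agents on its path lie in
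$\cU_{k+r}$. Each of their $r$-balls has at most $(\Delta+1)^r$ members,
and each agent lies in the $r$-balls of at most $(D+1)^r$ agents. So each
of these balls meets at most $p$ of them, itself included, and we can
greedily choose $m$ that are pairwise disjoint. Thus $\{\cU_k\}$ is spread
out.

Let $k$ be given by Proposition~\ref{prop:spread}, and let
$T=(\Delta+1)^k+k+2$. If $u$ has paths to at least $T$ agents, then either
\eqref{eq:degree} applies, or else $|B_k(u)|<T$ and so $u\in\cU_k$. In
both cases $g_u(T)\ge1-\eps$, and~\eqref{eq:forever} completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADLO11} D.~Acemoglu, M.~A. Dahleh, I.~Lobel and A.~Ozdaglar.
Bayesian learning in social networks. \emph{Review of Economic Studies}
78 (2011), 1201--1236.

\bibitem{BG98} V.~Bala and S.~Goyal. Learning from neighbours.
\emph{Review of Economic Studies} 65 (1998), 595--621.

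\bibitem{GK03} D.~Gale and S.~Kariv. Bayesian learning in social
networks. \emph{Games and Economic Behavior} 45 (2003), 329--346.

\bibitem{GJ10} B.~Golub and M.~O. Jackson. Na\"ive learning in social
networks and the wisdom of crowds. \emph{American Economic Journal:
Microeconomics} 2 (2010), 112--149.

\bibitem{HST24} W.~Huang, P.~Strack and O.~Tamuz. Learning in repeated
interactions on networks. \emph{Econometrica} 92 (2024), 1--27.

\bibitem{MMST20} E.~Mossel, M.~Mueller-Frank, A.~Sly and O.~Tamuz. Social
learning equilibria. \emph{Econometrica} 88 (2020), 1235--1267.

\bibitem{MST11} E.~Mossel, A.~Sly and O.~Tamuz. From agreement to
asymptotic learning. arXiv:1105.4765.

\bibitem{MST14} E.~Mossel, A.~Sly and O.~Tamuz. Asymptotic learning on
Bayesian social networks. \emph{Probability Theory and Related Fields}
158 (2014), 127--157. arXiv:1207.5893.

\bibitem{MST15} E.~Mossel, A.~Sly and O.~Tamuz. Strategic learning and
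the topology of social networks. \emph{Econometrica} 83 (2015),
1755--1794.

\bibitem{RSV09} D.~Rosenberg, E.~Solan and N.~Vieille. Informational
externalities and emergence of consensus. \emph{Games and Economic
Behavior} 66 (2009), 979--994.

\bibitem{SS00} L.~Smith and P.~S{\o}rensen. Pathological outcomes of
observational learning. \emph{Econometrica} 68 (2000), 371--398.
\end{thebibliography}
\end{document}
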